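\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{CRITICAL VISCOELASTICITY OF A FLUID: THE FREQUENCY SCALE TO ALL ORDERS IN THE VERTEX LADDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The viscoelastic time scale measured in xenon near its critical point is $2.0\pm0.3$ times the one loop prediction. The difference has been attributed to vertex corrections, which were calculated to two loops. We sum the ladder of vertex corrections to all orders in three dimensions, using the exact Kawasaki function. We obtain an explicit scaling function whose logarithm differs from that of the full ladder sum by less than $0.025$ at every frequency. The low and high frequency scale factors are $0.70\pm0.02$ and $0.188\pm0.002$, only about $1.2$ and $1.3$ times their one loop values. We also correct the two loop values, and find in closed form the complete $O(\epsilon)$ corrections to both universal scale factors in $4-\epsilon$ dimensions. The vertex ladder does not account for the measured factor of two.

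\vspace{1cm}
\noindent PACS number(s): 64.60.Ht
\end{abstract}
\newpage

Close to a liquid-gas or consolute critical point, the shear viscosity grows with the correlation length $\xi=\kappa^{-1}$ as $\xi^{x_\eta}$. The fluctuations responsible for this growth relax slowly, so that a measurement at frequency $\omega$ finds a viscoelastic fluid. In $D$ dimensions dynamic scaling gives
\begin{equation}
\frac{\eta(\kappa,\omega)}{\eta(\kappa,0)}=[S(s)]^{-x_\eta/z},\qquad
s=-i\Omega=\frac{-i\omega}{2D_c\kappa^2},\qquad z=D+x_\eta ,
\label{scal}
\end{equation}
where $D_c$ is the diffusion coefficient of the order parameter. The two ends of the scaling function define two universal scale factors,
\begin{equation}
\ln S\simeq a_{lo}\,s\quad(s\to0),\qquad S\simeq a_{hi}\,s\quad(s\to\infty).
\label{defa}
\end{equation}
In particular ${\rm Im}\,\eta/{\rm Re}\,\eta=(x_\eta/z)a_{lo}\Omega$ at low frequency.

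Bhattacharjee and Ferrell \cite{BF} calculated $S$ to one loop in $D=3$. They replaced the Kawasaki relaxation rate \cite{Kaw} by an interpolation proportional to $p^2(p^2+\kappa^2)^{1/2}$, and their function has
\begin{equation}
a_{lo}=3\pi/16=0.589,\qquad a_{hi}=8e^{-4}=0.147 .
\label{one}
\end{equation}
Berg, Moldover and Zimmerli \cite{BMZ} could fit their xenon data with this function only after multiplying its argument by $2.0\pm0.3$. This corresponds to $a_{lo}=1.18\pm0.18$. The one loop renormalization group function needs a factor of about five \cite{FF}.

Vertex corrections to the viscosity have been known to be important since the work of Garisto and Kapral \cite{GK}. Das and Bhattacharjee \cite{DB} calculated the effect of the two loop vertex graph on the scale. They reported $a_{lo}=0.78$ and $a_{hi}=0.23$, and expected the higher loops to close the remaining gap. Later work beyond two loops \cite{DB2,HFB} was directed at the exponent $x_\eta$. A recent functional renormalization group study \cite{Roth} gives the dependence of the viscosity on temperature, field and wave number. As far as we know, the numbers of Ref.~\cite{DB} have remained the best estimates of the frequency scale.

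We report three results. The first two use the three dimensional scheme of Ref.~\cite{DB}: the statics is of Ornstein-Zernike form, the velocity lines are instantaneous and carry a constant viscosity $\eta_0$, and Eq.~(\ref{scal}) is linearized in $x_\eta$.

First, we sum the graphs with any number of velocity rungs, keeping the exact Kawasaki function. The series converges at all frequencies. Its sum is given by Eq.~(\ref{main}) below, with a remainder smaller than $0.025$ in $\ln S$, and
\begin{equation}
0.68<a_{lo}<0.72,\qquad 0.186<a_{hi}<0.190 .
\label{res1}
\end{equation}

Second, the two loop approximation of Ref.~\cite{DB}, when it is consistently normalized and its integrals are re-evaluated, gives
\begin{equation}
a_{lo}=0.630,\qquad a_{hi}=0.169 .
\label{res2}
\end{equation}

Third, for the full dynamics (model H) in $D=4-\epsilon$, with all two loop graphs included,
\begin{align}
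\ln a_{lo}&=-\ln3+\frac{3759-376\pi^2}{76}\,\epsilon+O(\epsilon^2),\nonumber\\
\ln a_{hi}&=-3+\Big(\frac{17\pi^2}{24}-\frac{885}{152}\Big)\epsilon+O(\epsilon^2).
\label{res3}
\end{align}
The two coefficients of $\epsilon$ are $0.632$ and $1.169$. The whole scaling function to this order is given in Eq.~(\ref{Seps}).

The summation is possible because a rung is a convolution in the logarithm of the wave number, and acts almost as a multiple of the identity on the functions that occur. We expand about this local action and bound the difference. The derivations follow.

\medskip
We begin with the equation for the ladder. Let $\chi(p)=(p^2+\kappa^2)^{-1}$, and let
\[
W(\vec p,\vec q)=\frac{p^2q^2\sin^2\vartheta}{|\vec p-\vec q|^4},
\]
where $\vartheta$ is the angle between $\vec p$ and $\vec q$. Once the fast velocity field is eliminated, the order parameter $\phi$ obeys a Fokker-Planck equation \cite{Kaw,Onuki}. With the free energy measured in units of $k_BT$, its generator has the quadratic form
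\[
\frac{k_BT}{\eta_0}\int_{\vec k}\frac{1}{k^2}
\Big\langle\Big|\Big(\frac{\delta{\cal F}}{\delta\phi}\nabla\phi\Big)^{\perp}_{\vec k}\Big|^2\Big\rangle ,
\qquad \int_{\vec k}=\int\frac{d^Dk}{(2\pi)^D}.
\]
Take ${\cal F}=\frac12\int_{\vec p}F(\vec p)|\phi_{\vec p}|^2$. By Wick's theorem the form per unit volume is
\[
\frac{k_BT}{2\eta_0}\int_{\vec p}\int_{\vec q}W\chi(p)\chi(q)\,[F(\vec p)-F(\vec q)]^2,
\]
and the variance per unit volume is $\frac12\int_{\vec p}\chi^2F^2$. The generator projected on two mode states is therefore the positive operator
\begin{equation}
({\cal L}F)(\vec p)=\frac{2k_BT}{\eta_0\chi(p)}\int_{\vec q}W\chi(q)\,[F(\vec p)-F(\vec q)].
\label{L}
\end{equation}
The Green-Kubo formula for the stress $\partial_x\phi\,\partial_y\phi$ gives
\begin{equation}
\delta\eta=2k_BT\int_{\vec p}\chi^2p_xp_yF,\qquad(-i\omega+{\cal L})F=p_xp_y .
\label{GK}
\end{equation}
The first term of ${\cal L}$ is twice the Kawasaki rate, and each iteration of the second adds a rung. Such a reduction of a ladder to a kinetic equation is familiar in transport theory \cite{Jeon}. The term with one rung is the two loop integral of Ref.~\cite{DB}. (The angular factor there must be read as $3\cos^2\vartheta-1$, as the exponent quoted there also requires.)

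In $D=3$ we have $D_c=k_BT\kappa/6\pi\eta_0$. We set $\kappa=1$ and write
\[
p=e^t=\tan\theta,\qquad b=\sin^2\theta,\qquad F=\frac{p_xp_y(1+p^2)}{2D_c\,p^5}\,u_s(t).
\]
A prime on a function of $t$ will denote $d/dt$, and ${\rm Re}\,s\ge0$ throughout. Equation (\ref{GK}) becomes
\begin{equation}
(k+sp^{-3})\,u_s-\frac1\pi\,w*u_s=b,\qquad \delta\eta=\frac{\eta_0}{5\pi}\int b\,u_s\,dt .
\label{lad}
\end{equation}
Here the star is convolution in $t$, $p^3k$ is the Kawasaki function, and
\begin{align}
k&=\frac34\Big[\frac1{p^3}+\frac1p+\Big(1-\frac1{p^4}\Big)\theta\Big],\qquad k'=-\frac{3(p-\theta)}{p^4},\label{k}\\
w(t)&=\frac38\int_{-1}^1d\mu\,\frac{(1-\mu^2)P_2(\mu)}{(\cosh t-\mu)^2}.\label{w}
\end{align}
Thus $k$ decreases to $3\pi/8$. The kernel $w$ has a logarithmic singularity at $t=0$ and decays as $e^{-2|t|}$.

To find the Fourier transform of $w$ we integrate by parts in $\mu=\cos\vartheta$. The integrand becomes $(3\cos3\vartheta+\cos\vartheta)/[2(\cosh t-\cos\vartheta)]$. We then use
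\[
\int\frac{e^{i\nu t}\,dt}{\cosh t-\cos\vartheta}=\frac{2\pi\sinh\nu(\pi-\vartheta)}{\sin\vartheta\,\sinh\pi\nu}
\]
and obtain
\begin{equation}
\tilde w(\nu)=\frac{3\pi}{2}\,\nu\coth\frac{\pi\nu}{2}\;\frac{3+\nu^2}{(1+\nu^2)(9+\nu^2)},\qquad\tilde w(0)=1 .
\label{wt}
\end{equation}
The same calculation with $P_2$ replaced by $1$ gives $\int|w|\,dt\le3$. Since $|k+sp^{-3}|\ge3\pi/8$, adding a rung is a contraction with ratio at most $8/\pi^2$, both in $L^\infty$ and in $L^1$. The loop series therefore converges, uniformly in $s$, to the unique bounded solution of Eq.~(\ref{lad}), and $u_0-u_s$ may be integrated term by term.

We now separate the local part of the rung by defining $Rf=w*f-f$. With $\lambda=8/3\pi^2$, put
\begin{gather*}
V=k-\frac1\pi,\qquad V_\infty=\frac{3\pi}8(1-\lambda)=0.85979,\qquad g=\frac1{\pi V_\infty}=0.37022,\\
Y_s=\frac{V_\infty}{V+sp^{-3}},\qquad B_s=bY_s,\qquad U_s=V_\infty u_s .
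\end{gather*}
Equation (\ref{lad}) reads
\begin{equation}
U_s=B_s+gY_sRU_s .
\label{U}
\end{equation}
At large $p$, $U_s$ tends to $1$. With a cutoff $\Lambda$, the coefficient of $\eta_0\ln(\Lambda/\kappa)$ in the viscosity is then
\begin{equation}
x_\eta=\frac1{5\pi V_\infty}=\frac{8}{15\pi^2}\,\frac1{1-\lambda}.
\label{x}
\end{equation}
The first two terms in $\lambda$ are the known two loop exponent \cite{DB,DB2}. The linearized Eq.~(\ref{scal}) is $\eta(\kappa,0)-\eta(\kappa,\omega)=\frac13\eta_0x_\eta\ln S$, so that
\begin{equation}
\ln S=3\int b\,(U_0-U_s)\,dt .
\label{lnS}
\end{equation}
The exponent divided out here must come from the same graphs as the viscosity. Otherwise $S$ would not be proportional to $s$ at large $s$.

\medskip
Next we show that $R$ is small. Its symbol $R(\nu)=\tilde w(\nu)-1$ satisfies
\begin{align}
|R(\nu)|&\le c\,\nu^2,\quad c=\frac{\pi^2}{12}-\frac79=0.04469, &&\text{for real }\nu,\label{b1}\\
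|R(\nu)|&\le\min\{1,\;|\nu|/\sqrt{60}\} &&\text{for }|{\rm Im}\,\nu|\le\tfrac12 .\label{b2}
\end{align}
To prove these, put $X=\nu^2$. The product formulas for $\cosh$ and $\sinh$ give
\[
\tilde w=\frac{1+X/3}{1+X/4}\,P(X),\qquad P(X)=\prod_{n\ge2}\frac{1+X/(2n+1)^2}{1+X/(2n)^2}.
\]
The zeros and poles of $P$ interlace. Every partial product, and hence $P$, is therefore an average with positive weights of the functions $a/(a+X)$, $16\le a\le\infty$. We denote the average by a bar. Differentiation at $X=0$ gives $\overline{1/a}=\frac1{12}-c$, and
\begin{equation}
\frac RX=\frac{P}{12+3X}-\overline{\Big[\frac1{a+X}\Big]}
=\overline{\Big[\frac{\alpha-X}{(4+X)(a+X)}\Big]},\qquad\alpha=\frac a3-4>0 .
\label{RX}
\end{equation}
For $X\ge0$ the first form is at most $c/(1+X/4)$ and at least $c-\frac1{12}>-c$. This proves Eq.~(\ref{b1}). In the strip ${\rm Re}\,X\ge|X|-\frac12$, so the second form gives
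\[
|R|\le\frac{|X|}{|X|+7/2}\,\max\Big\{\frac13,\;\frac{|X|}{|X|+23/2}\Big\}\le1 .
\]
The first alternative gives at most $|\nu|/\sqrt{126}$. The second gives at most $|X|/(|X|+15)\le|\nu|/\sqrt{60}$. This proves Eq.~(\ref{b2}).

Let $\langle f,h\rangle=\int fh\,dt$, without complex conjugation, and let $\|\cdot\|$ be the $L^2$ norm. Parseval's theorem turns the two bounds into
\begin{equation}
|\langle f,Rh\rangle|\le c\,\|f'\|\,\|h'\|,\qquad\|Rf\|\le\|f'\|/\sqrt{60},\qquad\|Rf\|\le\|f\| .
\label{ops}
\end{equation}
The first two apply also to functions that approach constants exponentially at $t=\pm\infty$. The last two hold also with a weight $p^{\pm1/2}$ inside the norms, since this shifts $\nu$ by $i/2$.

We need three facts about the local solution:
\begin{equation}
|Y_s|\le Y_0\le\min\{1,p\},\qquad 0\le\beta\equiv-\frac{V'}V<3,\qquad\|B_s'\|^2\le\frac{11}6 .
\label{facts}
\end{equation}
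The bound $Y_0\le1$ holds because $k$ decreases. For $p\le1$ the alternating series of Eq.~(\ref{k}) gives $k\ge1/p+3p/5-p^3/7$. Hence $pV\ge1-p/\pi+0.45p^2>V_\infty$, which is $Y_0\le p$. Since $-k'\le1/p$, it follows that $\beta\le1/V_\infty<3$.

For the last fact, write $1/B_s=f_1+sf_2$. The positive functions $f_1$ and $f_2$ decrease at the logarithmic rates $\sigma_1=2(1-b)+\beta$ and $\sigma_2=5-2b\ge\sigma_1$. Therefore
\[
\tfrac12\sigma_2(|B_s|^2)'-|B_s'|^2=(\sigma_2-\sigma_1)f_1\,(\sigma_1f_1+\sigma_2f_2\,{\rm Re}\,s)\,|B_s|^4\ge0 .
\]
An integration by parts gives $\|B_s'\|^2\le\frac32+\int_0^1|B_s|^2db\le\frac{11}6$.

We can now solve Eq.~(\ref{U}). Put $U_s=B_s+e_s$. By Eq.~(\ref{ops}),
\begin{equation}
e_s=(1-gY_sR)^{-1}gY_sRB_s,\qquad
\frac{\|e_s\|}{g}\le\|RU_s\|\le\frac{\|B_s'\|}{\sqrt{60}\,(1-g)} .
\label{e}
\end{equation}
The same holds in the two weighted norms, so $e_s$ is integrable. Since $w$ is square integrable, $w*e_s$ is bounded. Equation (\ref{lad}) then shows that this solution is bounded, and so it is the sum of the ladder.

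The symmetry of $R$ gives $\langle b,e_s\rangle=g\langle B_s,RB_s\rangle+r_s$, with $r_s=g\langle RB_s,e_s\rangle$. The scaling function is therefore
\begin{align}
\ln S={}&3V_\infty\,s\int_0^\infty\frac{p^3\,dp}{(1+p^2)^2\,V\,(s+p^3V)}\nonumber\\
&+3g\big[\langle B_0,RB_0\rangle-\langle B_s,RB_s\rangle\big]+3(r_0-r_s),
\label{main}
\end{align}
where
\begin{equation}
|r_s|\le\delta\,\|B_s'\|^2,\qquad\delta=\frac{g^2}{60(1-g)}=0.00363 .
\label{rem}
\end{equation}
For real $s$ the operator $(1-gY_sR)^{-1}Y_s$ is positive, and so $r_s\ge0$. All the other terms in Eq.~(\ref{main}) are integrals of known functions.

\medskip
Before extracting numbers from Eq.~(\ref{main}) we evaluate the two loop integrals of Ref.~\cite{DB}, which will serve as reference values. Define
\[
\hat u=\sin^3\theta,\qquad\hat v=\sin\theta\cos^3\theta,\qquad B_\infty=\frac{p^3}{1+p^3}.
\]
Their derivatives have squared norms $\frac38$, $\frac1{10}$ and $\frac12$. We need
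\[
I_0=\langle\hat u,R\hat u\rangle,\qquad I_1=\langle\hat v,R\hat u\rangle,\qquad I_\infty=\langle B_\infty,RB_\infty\rangle .
\]

The transform of $\hat u'$ is a beta function, with squared modulus $\pi\nu(1+\nu^2)/\sinh\pi\nu$. Hence
\[
I_0=\int\frac{d\nu}{2\pi}\Big[\frac{\pi^2}{4\sinh^2(\pi\nu/2)}\Big(1+\frac{2\nu^2}{9+\nu^2}\Big)-\frac{\pi(1+\nu^2)}{\nu\sinh\pi\nu}\Big].
\]
Binet's formula for the digamma function $\psi$ gives
\begin{equation}
E_n\equiv\int\frac{d\nu}{2\pi}\,\frac{(\pi\nu/2)^2}{(\nu^2+n^2)\sinh^2(\pi\nu/2)}
=\frac n4\,\psi^{(1)}\Big(\frac n2\Big)-\frac12-\frac1{2n}.
\label{En}
\end{equation}
After the two canceling poles $1/\nu^2$ are subtracted, the four terms of $I_0$ are $-\frac12$, $2E_3$, $\ln2$ and $-\frac14$. Thus
\begin{equation}
I_0=\frac{3\pi^2}4+\ln2-\frac{97}{12}=0.01202 .
\end{equation}

For $I_1$ we use $\int\hat v\,p^jdt=\frac\pi4(1-j)/\cos\frac{\pi j}2$. Multiplication by $\tilde w$ at $i\nu=j$ gives
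\[
\frac{3\pi^2}{8\sin(\pi j/2)}\Big[1-\frac1{4(1+j)}-\frac3{2(3+j)}-\frac3{4(3-j)}\Big].
\]
With $\bar\theta=\frac\pi2-\theta$, the inverse transform is
\[
w*\hat v=\frac{3\pi}4\Big[\frac1{1+p^2}-\frac14(1-p\bar\theta)-\frac32\Big(\frac13-p^2+p^3\bar\theta\Big)-\frac34\,\frac{p-\theta}{p^3}\Big].
\]
The four functions in the bracket, without their coefficients, integrate against $\hat u\,dt$ to $\frac13$, $\pi-3$, $\frac{4\pi}3-\frac{37}9$ and $2-2G$, where $G$ is Catalan's constant. Since $\langle\hat v,\hat u\rangle=\frac2{15}$,
\begin{equation}
I_1=\frac{3\pi}{16}(23-9\pi+6G)-\frac2{15}=-0.00288 .
\end{equation}

Finally,
\begin{equation}
I_\infty=\int\frac{d\nu}{2\pi}\,\frac{(\pi/3)^2R(\nu)}{\sinh^2(\pi\nu/3)}=0.0135 .
\end{equation}
The integrand is analytic for $|{\rm Im}\,\nu|<2$, so the trapezoidal rule with unit step suffices for this accuracy. Its values at $\nu=0,\dots,5$ are $0.04469$, $0.01940$, $0.00129$, $-0.00047$, $-0.00016$ and $-0.00003$.

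The approximation of Ref.~\cite{DB} amounts to replacing $k$ by $1/\sin\theta$ and $1/\pi$ by $\lambda$ in Eq.~(\ref{lad}), and keeping at most one rung. The viscosity is then proportional to
\[
H(s)=\int(bu+\lambda\,u\,w*u)\,dt,\qquad u=\frac b{1/\sin\theta+sp^{-3}}=\hat u-s\hat v+\dots
\]
At large $s$, $u$ is a translate of $B_\infty$. It follows that
\begin{align*}
H(0)&=(1+\lambda)\ln\Lambda-(\tfrac43-\ln2)-\lambda(\tfrac34-I_0),\\
H(s\to\infty)&=(1+\lambda)(\ln\Lambda-\tfrac13\ln s)-\lambda(\tfrac13-I_\infty),\\
-\,dH/ds\,|_{s=0}&=\tfrac\pi{16}+\lambda(\tfrac4{15}+2I_1).
\end{align*}
The last brackets on the three lines are $0.738$, $0.320$ and $0.261$. The values used in Ref.~\cite{DB} are $0.85$, $0.90$ and $0.241$. The scaling function is $\ln S=3[H(0)-H(s)]/(1+\lambda)$, which gives
\begin{align}
a_{lo}&=\frac3{1+\lambda}\Big[\frac\pi{16}+\frac{23-9\pi+6G}{\pi}\Big],\nonumber\\
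\ln a_{hi}&=-\frac{4-3\ln2+\lambda(\frac54-3I_0+3I_\infty)}{1+\lambda}.
\end{align}
These are the values in Eq.~(\ref{res2}). The divisor $1+\lambda$ is absent from Eq.~(17) of Ref.~\cite{DB}, and this accounts for most of the low frequency enhancement reported there. At high frequency the excess comes from the constant $0.90$.

\medskip
We return to the full ladder. Define $Z=p^{-3}Y_0B_0=Y_0^2\cos^3\theta/\sin\theta$. The functions $B_0$ and $Z$ are close to $\hat u$ and $\hat v$. The quadratures that we need follow from Table~1, together with
\[
B_0'=B_0(2\cos^2\theta+\beta),\qquad Z'=Z(2\beta-1-2\sin^2\theta),\qquad dt=\frac{d\theta}{\sin\theta\cos\theta}.
\]

\begin{table}[h]
\centering
\begin{tabular}{ccc|ccc}
$\theta$&$Y_0$&$\beta$&$\theta$&$Y_0$&$\beta$\\ \hline
$7.5^\circ$&0.11688&1.0220&$52.5^\circ$&0.82275&0.3851\\
$15^\circ$&0.24071&1.0020&$60^\circ$&0.89826&0.2385\\
$22.5^\circ$&0.36821&0.9390&$67.5^\circ$&0.95192&0.1209\\
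$30^\circ$&0.49520&0.8359&$75^\circ$&0.98400&0.0429\\
$37.5^\circ$&0.61674&0.7004&$82.5^\circ$&0.99774&0.0064\\
$45^\circ$&0.72759&0.5448&$90^\circ$&1&0
\end{tabular}
\caption{Values of $Y_0=V_\infty/V$ and $\beta=-V'/V$, from Eq.~(\ref{k}).}
\end{table}

\noindent The trapezoidal rule in $\theta$, with the first Euler-Maclaurin end correction, gives
\begin{gather}
J_{lo}=\int_0^{\pi/2}Y_0^2\cos^2\theta\,d\theta=0.2014,\nonumber\\
J_{hi}=\int_0^{\pi/2}(Y_0-\sin\theta)\frac{\sin^3\theta}{\cos\theta}\,d\theta=0.0327,\label{quad}\\
\|B_0'-\hat u'\|^2=0.0010,\qquad\|Z'-\hat v'\|^2=0.0025,\qquad\|p^{-1/2}B_0'\|^2=0.355 .\nonumber
\end{gather}
Steps of $15^\circ$ and $7.5^\circ$ agree to all the digits shown. These five integrals and $I_\infty$ are the only ones done numerically. In the error estimates we round the three norms up to $0.04$, $0.06$ and $0.6$. It follows that $\|B_0'\|<0.653$ and $\|Z'\|<0.377$. By Eqs.~(\ref{facts}) and (\ref{rem}), the last term of Eq.~(\ref{main}) obeys
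\begin{equation}
3|r_0-r_s|\le3\delta\,\big(0.653^2+\tfrac{11}6\big)<0.025
\end{equation}
at every frequency, as announced.

At the low frequency end, we subtract Eq.~(\ref{lad}) at $s$ from the same equation at $s=0$ and pair the result with $u_0$. This gives $\langle b,u_0-u_s\rangle=s\langle u_0,p^{-3}u_s\rangle$. Two iterations of Eq.~(\ref{lad}), using $k\ge1/p$, show that $|u_s|\le{\rm const}\times\min\{1,p^2\}$ uniformly in $s$. We may therefore let $s\to0$ under the integral:
\begin{align}
\frac{V_\infty}3\,a_{lo}&=\|p^{-3/2}U_0\|^2\nonumber\\
&=J_{lo}+2g\langle Z,RB_0\rangle+2g\langle RZ,e_0\rangle+\|p^{-3/2}e_0\|^2 .
\end{align}
Equations (\ref{ops}) and (\ref{e}) bound the last three terms:
\begin{align*}
2g\,|\langle Z,RB_0\rangle-I_1|&\le2gc\,(0.06\times0.653+0.317\times0.04)<0.0018,\\
2g\,|\langle RZ,e_0\rangle|&\le2\delta\times0.377\times0.653<0.0018,\\
0\le\|p^{-3/2}e_0\|^2&\le g^2\|p^{-1/2}RU_0\|^2\le\frac{0.36\,\delta}{1-g}<0.0021 .
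\end{align*}
In the last line we used $e_0=gY_0RU_0$ and $Y_0\le p$. Since $3(J_{lo}+2gI_1)/V_\infty=0.695$, we obtain $0.68<a_{lo}<0.72$.

At the high frequency end we take $s$ real and shift $t$ by $\frac13\ln(s/V_\infty)$. Then $Y_s$ tends boundedly to $B_\infty$, and $B_s'$ tends to $B_\infty'$ in $L^2$. Hence $\langle B_s,RB_s\rangle\to I_\infty$, and $r_s$ tends to a limit $r_\infty$ between $0$ and $\delta/2$. Along any other ray the limits are the same, because they are analytic in $s$ and invariant under its rescaling. Equation (\ref{main}) gives
\begin{equation}
\ln a_{hi}=3\ln2-4+3J_{hi}-\ln V_\infty+3g\big[\langle B_0,RB_0\rangle-I_\infty\big]+3(r_0-r_\infty).
\end{equation}
Replacing $\langle B_0,RB_0\rangle$ by $I_0$ changes this by at most $3gc\times0.04\times(0.653+0.613)<0.0026$. Both remainders are nonnegative, so $3|r_0-r_\infty|\le\frac32\delta<0.0055$. Thus $\ln a_{hi}=-1.673\pm0.009$, which completes the derivation of Eq.~(\ref{res1}).

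\medskip
We now turn to $D=4-\epsilon$, where there is a small parameter and no selection of graphs is needed. We use the following results of Siggia, Halperin and Hohenberg \cite{SHH}. At the fixed point of model H the velocity is infinitely fast compared with the order parameter, and its self advection is irrelevant. To first order the Onsager coefficient $\Gamma$ diverges with the exponent $\gamma=18\epsilon/19$, while $x_\eta=\epsilon/19$ and $z=4-\gamma$.

The unperturbed generator is that of Gaussian diffusion. It conserves the number of modes, and equals $2\Gamma p^2/\chi$ on two mode states. To first order in the mode coupling, only the projection (\ref{L}) can therefore contribute. It supplies both the self energy and the vertex graphs. The four point coupling at first order gives a mass shift, which is absorbed in $\kappa$, and a chain of two bubbles. The chain vanishes because each bubble contains the angular average of $p_xp_y$. This exhausts the two loop graphs.

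For the angular integrals in $D=4$ we write $W=\big(\sum_{n\ge1}e^{-n|t|}\sin n\vartheta\big)^2$, where $e^t=p/q$. The weights for angular momenta $0$ and $2$ are $(1-\cos2\vartheta)/\pi$ and $(\cos2\vartheta-\cos4\vartheta)/3\pi$. The two averages of $W$ are then
\[
\tfrac34e^{-2|t|}\qquad\text{and}\qquad w_4(t)=\tfrac1{12}\big(5e^{-4|t|}-e^{-2|t|}\big).
\]
The first identifies the coupling $k_BT/8\pi^2\eta\Gamma$ with $4\gamma/3$. With $y=p^2$, it also gives the relaxation rate in units of $D_c\kappa^2$ as $y(1+y)(1+\gamma h)$, where
\[
h=\frac14-\frac1{2y}-\frac12\Big(1-\frac1{y^2}\Big)\ln(1+y).
\]
Consequently, with relative error $O(\epsilon^2)$,
\begin{gather}
1-\frac{\eta(\kappa,\omega)}{\eta(\kappa,0)}=N\Delta(s),\qquad\Delta(s)=\int(\Phi_0-\Phi_s)\,dt,\label{Delta}\\
\Phi_s=\frac{p^{-\epsilon}y^4}{(1+y)^2[s+y(1+y)(1+\gamma h)]}+\frac{4\gamma}3\,m_s\,w_4*m_s,\nonumber\\
m_s=\frac{y^3}{(1+y)(s+y+y^2)} .\nonumber
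\end{gather}
The constant $N=x_\eta[1+O(\epsilon)]$ does not depend on $s$, and will be fixed by scaling.

At large $t$, $\Phi_s\simeq Me^{-x_\eta t}$ with $M=1-\frac\gamma4+\frac\gamma6$. Let $\Theta$ be the unit step at $t=0$, and define
\[
MC_0=\int(\Phi_0-Me^{-x_\eta t}\Theta)\,dt .
\]
Define $C_\infty$ in the same way from the integrand at $\kappa=0$, $s=1$. We find below that $C_0=-\frac34+O(\epsilon)$ and $C_\infty=O(\epsilon)$. At large $s$, a shift of $t$ by $\ell=(\ln s)/z$ gives, to first order in $\epsilon$,
\[
\Delta=M\big(\ell-\tfrac12x_\eta\ell^2+C_0-C_\infty\big).
\]
By Eq.~(\ref{scal}), $\ln S$ is proportional to $\Delta+\frac12x_\eta\Delta^2$. The terms in $\ell^2$ cancel in this combination, as scaling demands. Requiring the coefficient of $\ln s$ to be unity fixes $N=x_\eta/[M(1+x_\eta C_0)]$. We arrive at
\begin{align}
\ln S&=4\Big(1-\frac{9\epsilon}{76}\Big)\Big[\Delta(s)+\frac\epsilon{38}\Delta(s)^2\Big]+O(\epsilon^2),\label{Seps}\\
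\ln a_{hi}&=z\big(C_0-C_\infty-\tfrac12x_\eta C_0^2\big)+O(\epsilon^2).\label{aeps}
\end{align}

It remains to do the integrals. We write $w_4*m_0=(5T_2-T_1)/24$, where $T_n=\int(y_</y_>)^nm_0(y_1)\,dy_1/y_1$ and $y_<$, $y_>$ are the smaller and larger of $y$ and $y_1$. Then
\[
T_1=2-\frac{2\ln(1+y)}y,\qquad
T_2=\frac32-\frac3y-y+\frac{3\ln(1+y)}{y^2}+y^2\ln\Big(1+\frac1y\Big).
\]
Partial fractions reduce the following integrals to rational numbers and to $\zeta=\int_0^\infty\frac{\ln(1+y)}{y(1+y)}\,dy=\pi^2/6$:
\begin{align*}
\int_0^\infty\frac{yh\,dy}{(1+y)^4}&=\frac\zeta2-\frac78,&
\int\frac{y^3\,(h+t-\frac14)}{(1+y)^3}\,dt&=\frac{1-\zeta}4,\\
\int_0^\infty\frac{T_1\,dy}{(1+y)^3}&=\frac72-2\zeta,&
\int_0^\infty(m_0T_1-2\Theta)\frac{dy}y&=-4,\\
\int_0^\infty\frac{T_2\,dy}{(1+y)^3}&=\frac{53}4-8\zeta,&
\int_0^\infty(m_0T_2-\Theta)\frac{dy}y&=6\zeta-\frac{47}4 .
\end{align*}
The left column gives the slope at $s=0$. The factor $p^{-\epsilon}$ does not contribute to it at first order, by the symmetry $y\to1/y$. Thus
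\[
\frac{d\Delta}{ds}\Big|_{s=0}=\frac1{12}-\gamma\Big(\frac\zeta2-\frac78\Big)+\frac\gamma{18}\Big(\frac{251}4-38\zeta\Big)
=\frac1{12}\Big[1+\frac\gamma3(157-94\zeta)\Big].
\]
With Eq.~(\ref{Seps}) this is the first line of Eq.~(\ref{res3}).

The right column, together with $\int t\,[y^3/(1+y)^3-\Theta]\,dt=-\frac14(\frac12+\zeta)$, gives
\[
MC_0=-\frac34\Big(1-\frac\gamma4\Big)+\frac{x_\eta}4\Big(\frac12+\zeta\Big)+\frac\gamma4(\zeta-1)+\frac\gamma{36}\Big(30\zeta-\frac{219}4\Big).
\]
At $\kappa=0$, $s=1$ the first term of $\Phi$ is $p^{z-x_\eta}/[1+(1+\frac\gamma4)p^z]$. This is a beta integral, and it contributes $(\gamma+x_\eta\zeta)/16$ to $C_\infty$. In the vertex term $m=y^2/(1+y^2)$. In the variable $\ln y$, the derivative of $m$ has the transform $(\pi\nu/2)/\sinh(\pi\nu/2)$. With $T_n$ now formed from this $m$, Parseval's theorem gives
\[
\int_0^\infty\Big(mT_n-\frac2n\Theta\Big)\frac{dy}y=-\frac{1+2E_n}n .
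\]
Using Eq.~(\ref{En}) we find
\begin{gather*}
C_\infty=\frac{\gamma+x_\eta\zeta}{16}+\frac\gamma{36}\Big(\frac14-\zeta\Big),\\
C_0-C_\infty=-\frac34+\gamma\Big(\frac{10\zeta}9-\frac{247}{144}\Big)+x_\eta\Big(\frac18+\frac{3\zeta}{16}\Big).
\end{gather*}
Equation (\ref{aeps}) now gives the second line of Eq.~(\ref{res3}).

Setting $\epsilon=1$ in Eq.~(\ref{res3}) raises $a_{lo}$ from $0.33$ to $0.63$, and $a_{hi}$ from $0.050$ to $0.16$. Expanding the scale factors themselves, instead of their logarithms, gives $0.54$ and $0.11$. The extrapolation is therefore only a rough guide. It does move the four dimensional values towards Eq.~(\ref{res1}), and it suggests why a one loop calculation near $D=4$ needs a much larger empirical factor than one in $D=3$.

\medskip
In conclusion, the entire vertex ladder, with the exact Kawasaki function, raises the scale of Eq.~(\ref{one}) by a factor of about $1.2$ at low frequency and $1.3$ at high frequency. Both factors lie more than two standard deviations below the measured $2.0\pm0.3$, so we have not explained the experiment. The limits in Eq.~(\ref{res1}) refer to the ladder sum. They do not cover intermediate states with four or more modes, the wave number and frequency dependence of the viscosity in the internal lines, or corrections to the Ornstein-Zernike statics. For the exponent such effects amount to about 7\%, since Eq.~(\ref{x}) gives $0.074$ against the measured $0.069$ \cite{BMZ} and the calculated $0.068$ \cite{HFB}. To reach the central experimental value of the scale they would have to supply a further 55 to 70\%. A calculation of these terms, and a new measurement of the scale, would both be useful.

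\end{document}
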